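\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cDS}{\mathcal D^\cS}
\newcommand{\cP}{\mathcal P}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\PAm}{\mathsf{PA}^-}
\newcommand{\uh}{\mathord{\upharpoonright}}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\dg}[1]{\mathbf{#1}}

\title{Coding arithmetic below randoms and in Scott sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS$ be a Turing ideal containing a Martin-L\"of random set. Then a
standard model of arithmetic is definable with parameters in the partial
order $\cDS$ of the degrees of $\cS$. It follows that the theory of the
degrees below any Martin-L\"of random or PA degree is undecidable. If $\cS$
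is an $\omega$-model of $\WWKL$, for example a Scott set, then $\cDS$
interprets true arithmetic without parameters, together with quantification
over the sets that are $\Sigma^0_3$ in an element of $\cS$. The main step is
to carry out Slaman--Woodin coding with a weakly 2-random in place of a
generic.
\end{abstract}

\maketitle

Nerode and Shore \cite{ns} showed that if a Turing ideal $\cS$ is closed under
the jump, then the partial order $\cDS$ of its degrees interprets
second-order arithmetic with set quantifiers ranging over $\cS$. Shore
\cite{shore81} interpreted true arithmetic in the degrees below $\dg 0'$.
Greenberg and Montalb\'an \cite{gm} proved that the coding method of Slaman
and Woodin \cite{sw} needs only a 1-generic. They deduced that the theory of a
nontrivial ideal computes true arithmetic if every non-computable element of
the ideal computes a 1-generic. Barmpalias, Day and Lewis-Pye \cite{bdl}
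showed that this applies to the degrees $\cD(\leq X)$ below any 2-random $X$,
and Shore \cite{shore14} used such coding to tell random lower cones from
generic ones.

These results leave open what happens below an arbitrary Martin-L\"of random,
and in an arbitrary Scott set. Either may consist entirely of
hyperimmune-free sets, and then there are no 1-generics and no non-computable
c.e.\ sets to work with. We show that $\cDS$ has an undecidable theory as soon
as $\cS$ contains one Martin-L\"of random (Theorem \ref{undec}). We show that
the theory computes true arithmetic for every $\omega$-model of $\WWKL$
(Theorem \ref{ta}), and we extend the interpretation of Nerode and Shore to
all such models (Theorem \ref{second}). For lower cones of randoms we obtain
true arithmetic in all but one case (Corollary \ref{cones}), which is
described at the end.

The approach is taken from Westrick \cite{westrick}. She observed that a
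Martin-L\"of random either is weakly 2-random or computes a 1-generic, and
that both outcomes are good enough for extending embeddings of finite partial
orders. Our Theorem \ref{coding} says that both outcomes are also good enough
for Slaman--Woodin coding. Its 1-generic case is essentially the theorem of
Greenberg and Montalb\'an, which we reprove for our coding formula. Its weakly
2-random case is the new ingredient. The use of comparison maps, of an
effective successor, and of a join to certify that a degree is nontrivial
follows \cite{shore81,nss}.

We refer to \cite{dh} for the standard facts about randomness. Say that $R$ is
\emph{free over $A$} if it is Martin-L\"of random or 1-generic relative to
$A$, and \emph{typical over $A$} if it is weakly 2-random or 1-generic
relative to $A$. When $A=\emptyset$ we omit it. An ideal is an $\omega$-model
of $\WWKL$ exactly when it contains a Martin-L\"of random relative to each of
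its elements. Both notions are preserved by weakening the oracle, by passing
to a column, and by computable measure-preserving homeomorphisms of
$2^\omega$. If $R_0\oplus R_1$ is free over $A$, then $R_1$ is free, in the
same sense, over $A\oplus R_0$. This is van Lambalgen's theorem and its
analogue for genericity \cite{yu}. In particular, if $K=\bigoplus_i K_i$ is
free over $A$, then
\begin{equation}\label{indep}
K_i\not\leq_T A\oplus\bigoplus_{l\neq i}K_l\qquad\text{for all } i.
\end{equation}

Here is the form of Westrick's dichotomy that we need. Part (1) is the
relativization of a classical permitting argument, and part (2) is the
relativization of a theorem of Hirschfeldt and Miller (see
\cite[Theorem 5.3.16]{nies}).

\begin{thm}[see \cite{westrick}]\label{dich}
Let $A$ be any set.
\begin{enumerate}
\item If $W$ is c.e.\ in $A$ and $W\not\leq_T A$, then $A\oplus W$ computes a
1-generic relative to $A$.
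\item If $R$ is Martin-L\"of random but not weakly 2-random relative to $A$,
then $A\oplus R$ computes such a set $W$.
\end{enumerate}
Consequently, if $R$ is free over $A$, then $A\oplus R$ computes a set that is
typical over $A$.
\end{thm}

We also use Sacks's theorem that $\{Z: Y\leq_T X\oplus Z\}$ is null when
$Y\not\leq_T X$, and the following well-known lemma.

\begin{lem}\label{meet}
Let $R$ be typical over $A$, and let $X,Y\leq_T A$. If $Y\leq_T X\oplus R$,
then $Y\leq_T X$.
\end{lem}
\begin{proof}
Let $Y=\Phi(X\oplus R)$. If $R$ is weakly 2-random relative to $A$, then the
$\Pi^0_2(A)$ class $\{Z:\Phi(X\oplus Z)=Y\}$ is not null, and Sacks's theorem
applies. If $R$ is 1-generic relative to $A$, there is $\rho\prec R$ such that
no extension of $\rho$ yields a value that disagrees with $Y$. Then $X$
computes $Y$ by searching the extensions of $\rho$.
\end{proof}

Slaman and Woodin recognize the degrees $\dg x$ above a member of a given
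antichain by the failure of
$(\dg x\vee\dg g)\wedge(\dg x\vee\dg g^*)=\dg x$. That failure is not a
$\Sigma^0_3$ event, so knowing that it has probability zero says nothing
directly about a weakly 2-random. We therefore ask for a common lower bound
that is certified to be nontrivial by a join. The finite errors in their
generic coding are replaced by randomly chosen slots.

\begin{thm}\label{coding}
Let $(A_i)_{i\in\omega}$ be uniformly computable in $A$, and let $R$ be
typical over $A$. There are $G,G^*,E,F\leq_T A\oplus R$ such that for every
$X\leq_T A$, the following are equivalent.
\begin{enumerate}
\item $A_i\leq_T X$ for some $i$.
\item There is $Y$ such that $Y\leq_T X\oplus G$, $Y\leq_T X\oplus G^*$ and
$F\leq_T Y\oplus E$.
\end{enumerate}
\end{thm}
\begin{proof}
A \emph{position} is a triple
$(i,t,\sigma)\in\omega\times\omega\times2^{<\omega}$, with \emph{index} $i$
and \emph{slot} $t$. Using a computable list of the positions, we view a real
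as a labelling of all the positions by bits, and a string as a labelling of
finitely many. Let $\Delta_n$ be the set of positions with $i,t,|\sigma|<n$.
For a sequence of reals $\vec B=(B_i)$ and a function $j:\omega\to\omega$, let
$$C(\vec B,j)=\{(i,j(i),\sigma): i\in\omega,\ \sigma\prec B_i\}.$$

Write $R=G\oplus H\oplus J\oplus F$ with $J=\bigoplus_i J_i$. Each $J_i$ is
nonempty, and we put $j(i)=\min J_i$. Let $G^*$ agree with $G$ on
$C(\vec A,j)$ and with $H$ elsewhere. With $+$ denoting bitwise addition
modulo 2, let
$$Q_i(k)=G(i,j(i),A_i\uh k),\qquad E=A\oplus\bigoplus_i\,(Q_i+F).$$
If $A_i\leq_T X$, then $Y=Q_i$ satisfies (2).

For the converse, suppose that $X$ computes no $A_i$, but that
\begin{equation}\label{three}
Y=\Phi(X\oplus G)=\Psi(X\oplus G^*)\quad\text{and}\quad F=\Gamma(Y\oplus E).
\end{equation}
From now on we suppress the oracle $X$ in $\Phi$ and $\Psi$. By the cone
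avoidance theorem \cite[Theorem 2.5]{js}, a nonempty $\Pi^0_1(X)$ class has a
member that computes no $A_i$. Hence
\begin{equation}\label{avoid}
\text{every nonempty $\Pi^0_1(X)$ class of sequences contains a $\vec B$ with
$B_i\neq A_i$ for all $i$.}
\end{equation}

\medskip
\emph{Case 1: $R$ is weakly 2-random relative to $A$.}
The reals that could be used in place of $R$, in the sense that $j$ is total
and \eqref{three} holds for some real $Y$, form a $\Pi^0_2(A)$ class. This
class contains $R$, so it has positive measure. For the rest of this case we
regard $R$ as uniformly distributed and the objects defined from it as random
variables. The $j(i)$ are then independent, taking the value $t$ with
probability $2^{-t-1}$.

Given $j$ and $F$, the $Q_i(k)$ are independent fair bits. So $E$ is
independent of $F$, and almost surely $F\not\leq_T E$. When
$F\not\leq_T E$ and \eqref{three} holds, we have $Y\not\leq_T X$, because
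$X\leq_T E$. Therefore the event
$$\text{$\Phi(G)$ and $\Psi(G^*)$ are total, equal, and not computable in $X$}$$
has positive probability. By L\'evy's zero-one law, we can fix $n$, and values
for $j\uh n$ and for $G$ and $H$ on $\Delta=\Delta_n$, conditional on which
the event has probability greater than $3/4$. These values determine the
restrictions $\alpha$ of $G$ and $\alpha^*$ of $G^*$ to $\Delta$.

For any sequence $\vec B$, let $\mu_{\vec B}$ be the distribution of the pair
$(U,V)$ produced as follows. Extend the fixed $j\uh n$ by choosing the
remaining $j(i)$ at random as above. Let $U$ equal $\alpha$ on $\Delta$ and
have fair bits elsewhere. Let $V$ equal $\alpha^*$ on $\Delta$, equal $U$ on
$C(\vec B,j)\setminus\Delta$, and have new fair bits elsewhere. Then
$\mu_{\vec A}$ is the conditional distribution of $(G,G^*)$. Whatever $\vec B$
is, $V$ is uniformly distributed among the extensions of $\alpha^*$. The
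measure $\mu_{\vec B}$ is uniformly computable in $\vec B$, so
$$\cP=\big\{\vec B:\ \mu_{\vec B}\{(U,V):\exists m\
\Phi(U)(m)\conv\neq\Psi(V)(m)\conv\}\leq 1/4\big\}$$
is a $\Pi^0_1(X)$ class. It contains $\vec A$. Choose $\vec B\in\cP$ as in
\eqref{avoid}. Then the set
$$L=\{(i,j(i),\sigma): i<n,\ \sigma\prec A_i,\ \sigma\prec B_i\}\setminus\Delta$$
is finite.

We now couple $\mu_{\vec A}$ with $\mu_{\vec B}$. Choose $U$ as above. For
$i\geq n$ choose $J_i$ uniformly, and put $j(i)=\min J_i$ and
$j'(i)=\min(\omega\setminus J_i)$. Let $j'\uh n=j\uh n$. Produce $V$ from $U$
using $C(\vec A,j)$, and $V'$ from $U$ using $C(\vec B,j')$, with independent
new bits. Then $(U,V)$ has distribution $\mu_{\vec A}$ and $(U,V')$ has
distribution $\mu_{\vec B}$. Since $j(i)\neq j'(i)$ for all $i\geq n$, the
only positions at which both $V$ and $V'$ copy $U$ are those in $L$. So given
$j$, $j'$ and $U\uh L$, the reals $V$ and $V'$ are independent and uniformly
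distributed among the extensions of $\alpha^*\cup U\uh L$. This description
does not involve $j$ or $j'$, so it remains true given only $U\uh L$. By
Sacks's theorem and Fubini's theorem, the event
\begin{equation}\label{null}
\text{$\Psi(V)$ and $\Psi(V')$ are total, equal, and not computable in $X$}
\end{equation}
has probability zero.

On the other hand, each of the following has probability at least $3/4$.
\begin{itemize}
\item $\Phi(U)$ and $\Psi(V)$ are total, equal, and not computable in $X$.
\item $\Psi(V')$ is total (because $V'$ has the same distribution as $V$).
\item $\Phi(U)$ and $\Psi(V')$ never disagree (because $\vec B\in\cP$).
\end{itemize}
Together they imply \eqref{null}, which therefore has probability at least
$1/4$. This is a contradiction.

\medskip
\emph{Case 2: $R$ is 1-generic relative to $A$.}
By genericity there is $\rho\prec R$ such that no real extending $\rho$, when
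used in place of $R$, makes $\Phi(G)$ and $\Psi(G^*)$ converge to different
values at any argument. Fix $n$ such that $\rho$ specifies $G$ and $H$ only
within $\Delta=\Delta_n$, and specifies bits of $J_i$ only for $i<n$. Let
$C_{\vec B}$ consist of the positions in $C(\vec B,j)$ of index less than $n$,
and let $C=C_{\vec A}$. The set $C$ is $A$-computable.

We claim that if a string $\alpha$ agrees with $G$ on $\Delta\cup C$ and
$\Phi(\alpha)(m)\conv$, then $\Phi(\alpha)(m)=Y(m)$. Take $\beta\prec G^*$
with $\Psi(\beta)(m)\conv$, and change $R$ as follows. Overwrite $G$ with
$\alpha$. Replace $H$ by $G^*$ at all positions of index at least $n$. For
$i\geq n$, replace $J_i$ by $\{t\}$, where $t$ exceeds every slot occurring in
the domain of $\beta$. The new real extends $\rho$, its $G$ extends $\alpha$,
and its $G^*$ extends $\beta$. So $\Phi(\alpha)(m)=\Psi(\beta)(m)=Y(m)$, as
claimed.

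A \emph{splitting} is a pair of strings $\alpha,\alpha'$ of the same length
with $\Phi(\alpha)(m)\conv\neq\Phi(\alpha')(m)\conv$ for some $m$. By the
claim, no initial segment of $G$ belongs to a splitting whose two strings
agree on $\Delta\cup C$. As $G$ is 1-generic relative to $A$, there is
$\gamma\prec G$, defined on all of $\Delta$, such that $\vec A$ belongs to the
$\Pi^0_1(X)$ class
$$\cP=\{\vec B:\text{no splitting above $\gamma$ has its two strings agreeing on } C_{\vec B}\}.$$
Choose $\vec B\in\cP$ as in \eqref{avoid}. Then $C\cap C_{\vec B}$ is finite.
By lengthening $\gamma$ along $G$, we may assume that it lies in the domain of
$\gamma$.

Suppose that there is a splitting above every initial segment of $G$. To a
splitting $\alpha,\alpha'$ above $\gamma$, associate the string $\delta$ that
equals $\alpha$ on $C$ and $\alpha'$ off $C$. These strings form an $A$-c.e.\
set that is dense along $G$, so one of them satisfies $\delta\prec G$. Let $m$
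be an argument at which the corresponding $\alpha,\alpha'$ split, and take
$\eta$ with $\delta\eta\prec G$ and $\Phi(\delta\eta)(m)\conv$. Then
$\delta\eta$ forms a splitting with $\alpha\eta$ or with $\alpha'\eta$. But it
agrees with the first on $C$ and with the second on $C_{\vec B}$, which
contradicts $\vec A,\vec B\in\cP$.

So some initial segment of $G$ has no splitting above it, and hence
$Y\leq_T X\leq_T E$. By \eqref{three}, $F=\Theta(E)$ for some functional
$\Theta$. Take $\rho'\prec R$ such that no real extending $\rho'$ makes
$\Theta(E)$ converge to a value that disagrees with $F$. Let $k$ be so large
that $\rho'$ specifies neither $F(k)$ nor any $G(i,t,\sigma)$ with
$|\sigma|=k$. Flip $F(k)$, and flip $G(i,j(i),A_i\uh k)$ for every $i$. The
resulting real extends $\rho'$, and has the same $E$ but a different $F(k)$.
This is a contradiction.
\end{proof}

As in \cite{sw}, one passes from antichains to arbitrary relations by joining
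with independent sets. Note that $\vee$ is definable from $\leq$ in every
$\cDS$.

\begin{cor}\label{rel}
For each $r\geq1$ there is a formula $\varphi_r(x_1,\dots,x_r,\bar p)$ in the
language of partial orders with the following property. Let
$(A^1_i,\dots,A^r_i)_{i\in\omega}$ be uniformly computable in $A$, and let $R$
be free over $A$. Then there are parameters below $A\oplus R$ with which
$\varphi_r$ defines
$$\{(\deg A^1_i,\dots,\deg A^r_i):i\in\omega\}$$
in $\cDS$, for every ideal $\cS$ containing $A\oplus R$.
\end{cor}
\begin{proof}
Write $R=R_0\oplus R_1$. By Theorem \ref{dich}, there are
$K\leq_T A\oplus R_0$ typical over $A$, and $Z\leq_T A\oplus R$ typical over
$A\oplus R_0$. By \eqref{indep}, the degrees of the columns $K_i$ form an
antichain $\mathcal A_0$, and for $1\leq s\leq r$ the degrees of the sets
$A^s_i\oplus K_i$ form an antichain $\mathcal A_s$. Apply Theorem \ref{coding}
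to each of these, with oracle $A\oplus R_0$ and typical set $Z$. Each
$\mathcal A_s$ is then the set of minimal solutions
$\dg x\leq\deg(A\oplus R_0)$ of
$$\exists\dg y\,(\dg y\leq\dg x\vee\dg g\ \ \&\ \ \dg y\leq\dg x\vee\dg g^*\ \ \&\ \
\dg f\leq\dg y\vee\dg e),$$
for suitable parameters below $A\oplus R$.

Let $\varphi_r$ say that $\dg x_1,\dots,\dg x_r\leq\deg A$, and that for some
$\dg k\in\mathcal A_0$ we have $\dg x_s\vee\dg k\in\mathcal A_s$ for
$s=1,\dots,r$. The desired tuples satisfy $\varphi_r$. Conversely, suppose
that $X\leq_T A$ and $X\oplus K_i\equiv_T A^s_l\oplus K_l$. Then $l=i$ by
\eqref{indep}. Since $K_i$ is typical over $A$, Lemma \ref{meet} gives
$X\equiv_T A^s_i$.
\end{proof}

A relation on $\cDS$ is \emph{coded} if it is defined by some $\varphi_r$ with
parameters. A \emph{coded model} $M$ is a tuple of parameters coding a set and
two ternary relations, which are the domain, addition and multiplication of a
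model of the finitely axiomatized theory $\PAm$. We write $\dg b(M)$ for the
join of the parameters. By the form of $\varphi_1$, it bounds every element of
$M$. The model is \emph{standard} if it is isomorphic to
$\mathbb N=(\omega,+,\times)$. A theory is \emph{hereditarily undecidable} if
no computable subset of it contains all the logical validities.

\begin{thm}\label{undec}
If an ideal $\cS$ contains a free set $R$, then $\cDS$ has a standard coded
model $M$ with $\dg b(M)\leq\deg R$, and the theory of $\cDS$ is hereditarily
undecidable. In particular, the theory of $\cD(\leq X)$ is undecidable
whenever $X$ is Martin-L\"of random or has PA degree.
\end{thm}
\begin{proof}
Write $R=R_0\oplus R_1$. The columns of $R_0$ have distinct degrees. Let the
$i$th column represent $i$, and apply Corollary \ref{rel} with $A=R_0$ to the
domain and to the graphs of $+$ and $\times$. This gives $M$.

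For a sentence $\psi$ of arithmetic, let $\psi^*$ say that every coded model
satisfies $\psi$. If $\PAm$ proves $\psi$, then $\psi^*$ is logically valid.
If $\PAm$ refutes $\psi$, then $\psi^*$ fails in $\cDS$. The provable and the
refutable sentences of $\PAm$ are computably inseparable, so the theory is
hereditarily undecidable. Finally, every PA degree computes a Martin-L\"of
random.
\end{proof}

The hypothesis cannot be relaxed to computable randomness. There is a minimal
degree whose jump is $\dg 0''$ \cite{cooper}, and every such degree contains a
computable random \cite{nst}. Nor can $\WWKL$ be replaced by $\mathsf{DNR}$ in
what follows. Cai, Greenberg and McInerney \cite{cgm} built an $\omega$-model
of $\mathsf{DNR}$ whose degrees have order type $\omega$, and so have a
decidable theory.

To remove the parameters, we must recognize standard models. Corollary
\ref{rel} gives the following.
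\begin{equation}\label{finite}
\parbox{0.85\textwidth}{If $\cS$ contains $B$ and a set free over $B$, then
every nonempty finite set of pairs of degrees below $B$ is coded in $\cDS$.}
\end{equation}
For coded models $M$ and $N$, write $M\preceq N$ if for every $m\in M$ there
are $n\in N$ and a coded injection of $[0,m]^M$ into $[0,n]^N$. If
$M\preceq N$ and $N$ is standard, then so is $M$. Call $M$ \emph{tame} if
there do not exist $m\in M$ and a coded model $N$ such that, for every
$n\in N$, there is a coded injection of $[0,n]^N$ into $[0,m]^M$. Both
notions are first-order in $\cDS$.

\begin{lem}\label{tame}
Every standard coded model is tame. If $M$ is tame and $\cS$ contains a set
that is free over $\dg b(M)$, then $M$ is standard.
\end{lem}
\begin{proof}
Every model of $\PAm$ has initial segments of all positive finite sizes, which
proves the first statement. For the second, let $B$ have degree $\dg b(M)$,
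and let $R_0\oplus R_1\in\cS$ be free over $B$. By Theorem \ref{undec} there
is a standard coded model $N$ below $R_0$. Since $R_1$ is free over
$B\oplus R_0$, all nonempty finite maps from $N$ to $M$ are coded, by
\eqref{finite}. So if $m\in M$ were nonstandard, then $m$ and $N$ would show
that $M$ is not tame.
\end{proof}

\begin{thm}\label{ta}
There is a computable map $\psi\mapsto\psi^\dagger$ such that
$\mathbb N\models\psi$ if and only if $\cDS\models\psi^\dagger$, for every
ideal $\cS$ satisfying one of the following.
\begin{enumerate}
\item[(a)] $\cS$ is an $\omega$-model of $\WWKL$.
\item[(b)] $\cS$ contains a non-computable c.e.\ set.
\item[(c)] $\cS$ contains a non-computable set, and each such set in $\cS$
computes a free set.
\end{enumerate}
\end{thm}
\begin{proof}
Call a pair $(M_0,M_1)$ of coded models \emph{good} if
\begin{enumerate}
\item[(i)] $\dg b(M_0)\wedge\dg b(M_1)=\dg 0$,
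\item[(ii)] $M_0$ and $M_1$ are tame,
\item[(iii)] $M_0\preceq M_1$, and
\item[(iv)] $M_0\preceq N$ for every coded model $N$ with
$\dg b(N)\leq\dg b(M_0)$.
\end{enumerate}
Let $\psi^\dagger$ say that there is a good pair in which $M_0\models\psi$. It
suffices to show that a good pair exists, and that $M_0$ is standard in every
good pair.

In each case $\cS$ contains a free set $R_0\oplus R_1\oplus R_2$; in case (b)
this follows from Theorem \ref{dich}(1). By Theorem \ref{dich}, let
$Z\leq_T R_0\oplus R_1$ be typical over $R_0$. By Theorem \ref{undec}, take
standard coded models $M_0$ below $R_0$ and $M_1$ below $Z$. Then (i) holds by
Lemma \ref{meet} with $X=\emptyset$, and (ii) holds by Lemma \ref{tame}. Since
$R_2$ is free over $R_0\oplus R_1$, (iii) and (iv) follow from \eqref{finite}.

Now let $(M_0,M_1)$ be any good pair. In case (a), $M_0$ is standard by Lemma
\ref{tame}. In case (b), let $W\in\cS$ be c.e.\ and non-computable, and let
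$B_i$ have degree $\dg b(M_i)$. By (i), there is $i<2$ with
$W\not\leq_T B_i$. Since $W$ is c.e.\ in $B_i$, Theorem \ref{dich}(1) provides
a set in $\cS$ that is 1-generic relative to $B_i$. So $M_i$ is standard by
Lemma \ref{tame}, and if $i=1$ then $M_0$ is standard by (iii). In case (c),
the degree $\dg b(M_0)$ is nonzero, so it bounds a free set. By Theorem
\ref{undec} it bounds a standard coded model, and $M_0$ is standard by (iv).
\end{proof}

Case (c) includes the ideals treated in \cite{gm} and \cite{bdl}, and
condition (iv) is modelled on the argument of \cite{gm}.

\begin{cor}\label{cones}
Let $X$ be Martin-L\"of random. If $X$ is not weakly 2-random, or if $X$ has
hyperimmune-free degree, then true arithmetic is many-one reducible to the
theory of $\cD(\leq X)$.
\end{cor}
\begin{proof}
If $X$ is not weakly 2-random, then (b) holds by Theorem \ref{dich}(2). If $X$
has hyperimmune-free degree, then every $Y\leq_T X$ is truth-table reducible
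to $X$. By Demuth's theorem (see \cite{dh}), a non-computable set that is
truth-table reducible to a Martin-L\"of random has Martin-L\"of random degree.
So (c) holds.
\end{proof}

The same tools code subsets of the models. A \emph{set code} is a coded model
$M$ together with degrees $\dg u_0,\dg u_1,\dg d_0,\dg d_1,\dg p$, such that
for each $\dg x\in M$, the successor of $\dg x$ in $M$ is the only degree
$\dg y$ satisfying
\begin{equation}\label{succ}
(\exists\varepsilon<2)\ \big(\dg x\leq\dg u_\varepsilon\ \ \&\ \
\dg y\leq\dg u_{1-\varepsilon}\ \ \&\ \
\dg x\vee\dg d_\varepsilon=\dg y\vee\dg d_\varepsilon\big).
\end{equation}
If $M$ is standard, and $i^M$ denotes its $i$th element, we call this a
\emph{standard code} for the set
$\{n:\exists e\ \langle n,e\rangle^M\leq\dg p\}$.

\begin{lem}\label{sets}
If $Z$ has a standard code with all parameters below $B$, then $Z$ is
$\Sigma^0_3(B)$. If $R$ is free over $A$, then every $\Sigma^0_3(A)$ set has a
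standard code with all parameters below $A\oplus R$.
\end{lem}
\begin{proof}
On indices of $B$-computable sets, totality is $\Pi^0_2(B)$ and Turing
reducibility is $\Sigma^0_3(B)$. We have $i^M\leq\dg p$ exactly when there is
a sequence of $i+1$ such indices that begins with a fixed index for $0^M$,
satisfies \eqref{succ} at each step, and ends below $\dg p$. This proves the
first statement.

For the second, write $R=R_0\oplus R_1$. For a set $K=\bigoplus_iK_i$ and
$\varepsilon<2$, let
$$U_\varepsilon=\bigoplus_t K_{2t+\varepsilon},\qquad
D_\varepsilon=\bigoplus_t\,(K_{2t+\varepsilon}+K_{2t+\varepsilon+1}).$$
The map $K\mapsto U_{1-\varepsilon}\oplus D_\varepsilon$ is a computable
measure-preserving homeomorphism. So if $K$ is free over $A$, then
$D_\varepsilon$ is free, in the same sense, over $A\oplus U_{1-\varepsilon}$.
We choose $K\leq_T A\oplus R_0$, free over $A$, so that each $D_\varepsilon$
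is in fact typical over $A\oplus U_{1-\varepsilon}$. If $K=R_0$ has this
property, we use it. If not, then some $D_\varepsilon$ is Martin-L\"of random
but not weakly 2-random relative to $A\oplus U_{1-\varepsilon}$. By Theorem
\ref{dich}, $A\oplus R_0$ then computes a 1-generic relative to $A$, and we
use that as $K$.

By Corollary \ref{rel}, there is a standard coded model $M$ below $A\oplus R$
with $i^M=\deg K_i$. Let $\varepsilon$ be the parity of $i$. Then
$K_i\leq_T U_\varepsilon$, while $K_i\not\leq_T U_{1-\varepsilon}$ by
\eqref{indep}. Also $K_{i+1}\leq_T U_{1-\varepsilon}$ and
$K_i\oplus D_\varepsilon\equiv_T K_{i+1}\oplus D_\varepsilon$. By Lemma
\ref{meet}, no other degree below $U_{1-\varepsilon}$ has the same join with
$D_\varepsilon$. So \eqref{succ} defines the successor in $M$.

Let $Z$ be $\Sigma^0_3(A)$. There are uniformly $A$-computable sets $T_i$ such
that $n\in Z$ if and only if $T_{\langle n,e\rangle}$ is infinite for some
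$e$. Put
$$P=A\oplus\{\langle i,s,k\rangle: s\in T_i,\ k<s,\ k\in K_i\}.$$
If $T_i$ is infinite, then $K_i\leq_T P$. If $T_i$ is finite, then
$P\leq_T A\oplus\bigoplus_{l\neq i}K_l$, so $K_i\not\leq_T P$ by
\eqref{indep}. Thus $M$ and the degrees of $U_0,U_1,D_0,D_1,P$ form a standard
code for $Z$.
\end{proof}

Let $\Sigma^0_3(\cS)$ be the collection of sets that are $\Sigma^0_3$ relative
to some element of $\cS$. If $\cS$ is closed under the jump, then
$\Sigma^0_3(\cS)=\cS$, so the next theorem contains the interpretation of
Nerode and Shore.

\begin{thm}\label{second}
If $\cS$ is an $\omega$-model of $\WWKL$, then the structure
$(\omega,\Sigma^0_3(\cS),+,\times,\in)$ is interpretable in $\cDS$ without
parameters, by formulas that do not depend on $\cS$.
\end{thm}
\begin{proof}
By Lemma \ref{tame}, the standard coded models are exactly the tame ones, so
they form a definable class. Represent a number by a pair $(M,m)$ with $M$
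standard and $m\in M$. By \eqref{finite}, $(M,m)$ and $(N,n)$ represent the
same number if and only if there is a coded bijection between $[0,m]^M$ and
$[0,n]^N$. So equality is definable, and sums and products can be computed in
any one standard model. Represent a set by any of its standard codes.
Membership and equality of sets are then definable, and by Lemma \ref{sets}
the represented sets are exactly those in $\Sigma^0_3(\cS)$.
\end{proof}

\begin{cor}
If $\cS$ is an $\omega$-model of $\WWKL$ and $\cT$ is an ideal with
$\cDS\cong\cD^{\cT}$, then for every $A\in\cS$ there is $B\in\cT$ with
$A''\leq_T B''$. If $X$ is Martin-L\"of random and
$\cD(\leq X)\cong\cD(\leq Y)$, then $X\leq_T Y''$.
\end{cor}
\begin{proof}
An isomorphism takes a standard code for a set to a standard code for the same
set. For the first statement, apply Lemma \ref{sets} to $A''$ and to its
complement. Both are $\Sigma^0_3(B)$ for a single $B\in\cT$, so
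$A''\leq_T B''$. For the second, write $X=X_0\oplus X_1$. Each half is free
over the other, so the same argument gives $X_0''\leq_T Y''$ and
$X_1''\leq_T Y''$.
\end{proof}

We have not been able to remove the parameters from Theorem \ref{undec} in
every lower cone. Whether the undecidable theory of $\cD(\leq X)$ always
computes true arithmetic is still open for weakly 2-random $X$ of hyperimmune
degree that are not 2-random, and for $X$ of PA degree that compute no
non-computable c.e.\ set.

\end{document}
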